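\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\del}{\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sc}{\mathcal R}
\newcommand{\Rc}{\mathcal{R}c}
\newcommand{\Rm}{\mathcal{R}m}
\newcommand{\fRc}{\overline{\mathcal{R}c}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Existence and uniqueness for Ricci flow on Courant algebroids]{A short proof of existence and uniqueness for Ricci flow on Courant algebroids}
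\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Streets, Strickland-Constable and Valach that generalized Ricci flow on a Courant algebroid over a compact manifold has a unique short-time solution. We show by one computation in a moving frame that the gauge-fixed flow has scalar principal symbol. We prove uniqueness by fixing the gauge of the linearized equation only, so that a linear heat equation for a section of the algebroid replaces the nonlinear flow of Courant automorphisms in the original argument.
\end{abstract}


\maketitle

\section{Introduction}

Because of its diffeomorphism invariance, the Ricci flow is only weakly parabolic. Hamilton \cite{Ham3} first proved existence and uniqueness on compact manifolds with the Nash--Moser theorem. The proof now standard uses DeTurck's gauge fixing \cite{DeT} for existence and the harmonic map heat flow for uniqueness \cite{HamSing}. The theory extends \cite{Str,GFS} to the system
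\[
\del_t g=-2\operatorname{Rc}+\tfrac12H^2,\qquad \del_t b=-d_g^*H,\qquad H=H_0+db,
\]
which couples the metric to a closed three-form.

This system is the exact case of a flow defined on general Courant algebroids by \v Severa--Valach \cite{SV1,SV2} and Garcia-Fernandez \cite{GF}. Other cases include a coupling to Yang--Mills flow related to the Hull--Strominger system \cite{GGS}. In the formulation of Streets, Strickland-Constable and Valach \cite{SSV}, the unknowns are a generalized metric $\G$ and a positive half-density $\sigma$, and \emph{generalized Ricci flow} is
\begin{equation}\label{f:GRF}
\del_t\G=-2\Rc_{\G,\sigma},\qquad \del_t\sigma=-\tfrac12\Sc_{\G,\sigma}\,\sigma .
\end{equation}
The purpose of this paper is to give a simpler proof of their main theorem. Throughout, compact manifolds have no boundary and solutions are smooth up to the initial time.

\begin{thm}[{\cite[Theorem 1.1]{SSV}}]\label{t:main}
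Let $E$ be a Courant algebroid over a compact manifold $M$, let $\G_0$ be a generalized metric on $E$, and let $\sigma_0$ be a positive half-density on $M$. Then \eqref{f:GRF} has a solution on some interval $[0,\epsilon)$ starting at $(\G_0,\sigma_0)$. Any two such solutions agree wherever both are defined.
\end{thm}

\noindent As in \cite{SSV}, the form $\IP{\G\cdot,\cdot}$ may be indefinite.

The proof in \cite{SSV} is the only one we know in this generality. It lifts each path of generalized metrics to a distinguished path of Levi-Civita connections, and uses this to compute the variations of the Riemann, Ricci and scalar curvatures. It then trades $\sigma$ for the dilaton and linearizes the dilaton equation, to see that the gauge-fixed system is triangular. For uniqueness it solves an analogue of the harmonic map heat flow. The unknown in that nonlinear equation is a Courant automorphism, that is, a bundle map subject to a differential constraint, and the equation is transferred to an Atiyah algebroid in order to apply parabolic theory.

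We keep DeTurck's method for existence, with the gauge term of \cite{SSV}, but need none of the steps just listed. Varying an orthonormal frame shows directly that the gauge-fixed system for $(\G,\sigma)$ has scalar symbol (Proposition \ref{p:symbols}). The main change is in the proof of uniqueness (Proposition \ref{p:unique}). The difference $h$ of two solutions solves the linearized equation up to a quadratic error. After subtracting a Lie derivative, found from a \emph{linear} heat equation, we can apply the maximum principle. The resulting estimate loses four derivatives. Since the error is quadratic, the inequality $\nm h_{C^4}^2\le C\nm h_{C^0}\nm h_{C^8}$ absorbs this loss, and Gronwall's lemma gives $h=0$.

Several ingredients are borrowed. The frame formulas for curvature are due to Siegel \cite{Sie} and \v Severa--Valach \cite{SV2} (cf.\ \cite[\S4]{SSV}), and we vary the frame as in \cite[\S4]{SV2}. The symbols of the curvatures and of the gauge term, as well as part (2) of Proposition \ref{p:symbols}, can be read from \cite[\S\S5, 8]{SSV}. The linear gauge fixing is a parabolic version of the de Donder gauge of linearized gravity. Absorbing a quadratic error by interpolation is how injectivity is proved in the Nash--Moser theorem \cite[Part III]{HamIFT}, although we do not use that theorem. For classical Ricci flow, Kotschwar \cite{K1,K2} avoids the harmonic map heat flow differently, by energy estimates based on the evolution of curvature or on the Bianchi identity. We need neither of these.

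All the geometric formulas we use are derived below from the definitions. From analysis we quote only short-time existence for strictly parabolic systems, the scalar maximum principle, and the interpolation inequality above.

\section{Courant algebroids}

In this section we fix conventions and integrate sections of a Courant algebroid to automorphisms. This material is standard (cf.\ \cite{LWX,SSV}).

\subsection{Definition and basic identities}

\begin{defn}
A \emph{Courant algebroid} consists of a vector bundle $E\to M$, a nondegenerate symmetric pairing $\IP{\cdot,\cdot}$ on its fibers, a bundle map $\rho\colon E\to TM$, and an $\mathbb R$-bilinear bracket on $\Gamma(E)$, such that
\begin{enumerate}
\item $[X,[Y,Z]]=[[X,Y],Z]+[Y,[X,Z]]$,
\item $[X,fY]=f[X,Y]+(\rho(X)f)Y$,
\item $\rho(X)\IP{Y,Z}=\IP{[X,Y],Z}+\IP{Y,[X,Z]}$,
\item $[X,Y]+[Y,X]=\DD\IP{X,Y}$.
\end{enumerate}
Here $\DD f\in\Gamma(E)$ is defined by $\IP{\DD f,X}=\rho(X)f$.
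\end{defn}

Axioms (1) and (2) give $\rho[X,Y]=[\rho X,\rho Y]$, while (2) and (4) give
\begin{equation}\label{f:leibniz}
[fX,Y]=f[X,Y]-(\rho(Y)f)X+\IP{X,Y}\DD f .
\end{equation}
Apply $\rho$ to (4), and symmetrize (1) in $X,Y$. Since every function is locally of the form $\IP{X,Y}$, we obtain
\begin{equation}\label{f:exact}
\rho(\DD f)=0,\qquad [\DD f,\cdot\,]=0 .
\end{equation}
We write $\LL_XY=[X,Y]$. We extend $\LL_X$ to endomorphisms of $E$ by the Leibniz rule, and to functions, densities and half-densities as the Lie derivative along $\rho(X)$. A positive half-density $\sigma$ defines the divergence $\divg_\sigma X=\sigma^{-2}\LL_X\sigma^2$.

\subsection{Automorphisms}

A vector bundle automorphism $\Phi$ of $E$ covering a diffeomorphism $\phi$ acts on sections by $\Phi^*Y=\Phi^{-1}\circ Y\circ\phi$, hence on endomorphisms. It acts on functions and half-densities by $\phi^*$. It is a \emph{Courant automorphism} if this action preserves the pairing and the bracket. By axiom (2) it then preserves $\rho$ as well.

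\begin{lemma}\label{l:flow}
Given $M$ compact and a smooth family $X_t\in\Gamma(E)$, $t\in[0,T]$, there is a smooth family of Courant automorphisms with $\Phi_0=\Id$ and $\del_t\Phi_t^*=\Phi_t^*\LL_{X_t}$.
\end{lemma}

\begin{proof}
In a local trivialization, axiom (2) gives $[X_t,Y]=\rho(X_t)Y+A_tY$, where $A_t$ transforms like a connection matrix evaluated on $\rho(X_t)$. So the equations $\dot x=\rho(X_t)(x)$, $\dot y=-A_t(x)y$ define a time-dependent vector field on $E$. Its flow $\Phi_t$ exists on $[0,T]$, as $M$ is compact and the second equation is linear. The chain rule gives $\del_t\Phi_t^*=\Phi_t^*\LL_{X_t}$.

Put $Y_t=(\Phi_t^*)^{-1}Y$, so that $\del_tY_t=-[X_t,Y_t]$, and define $Z_t$ likewise. By axiom (1),
\[
\del_t\Phi_t^*[Y_t,Z_t]=\Phi_t^*\big([X_t,[Y_t,Z_t]]-[[X_t,Y_t],Z_t]-[Y_t,[X_t,Z_t]]\big)=0 .
\]
Thus $\Phi_t$ preserves the bracket. The same argument with axiom (3) applies to the pairing.
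\end{proof}

\section{Generalized Ricci and scalar curvature}

In this section we define the terms of \eqref{f:GRF}, with the conventions of \cite{SSV}, and express them in a frame. A reader who takes the formulas of Lemma \ref{l:frame} as definitions may skip its proof.

\subsection{Generalized metrics}

\begin{defn}
A \emph{generalized metric} is a self-adjoint involution $\G$ of $E$, with $\pm1$-eigenbundles $V_\pm$, such that the pairing is positive definite on $V_+$ and $\rho\colon V_+\to TM$ is an isomorphism. As in \cite{SSV}, the ranks $n_\pm$ of $V_\pm$ are assumed to differ from $1$.
\end{defn}

\begin{nota}
An \emph{adapted frame} $\{e_\alpha\}=\{e_a,e_{\hat a}\}$ is a union of local frames of $V_+$ and $V_-$ for which the functions $\eta_{\alpha\beta}=\IP{e_\alpha,e_\beta}$ are constant. Indices are moved with $\eta$. We set
\[
\del_\alpha=\rho(e_\alpha),\qquad c_{\alpha\beta\gamma}=\IP{[e_\alpha,e_\beta],e_\gamma},\qquad F_\alpha=\divg_\sigma e_\alpha .
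\]
By axioms (3) and (4), $c_{\alpha\beta\gamma}$ is totally skew.
\end{nota}

\subsection{Curvature in an adapted frame}

A \emph{connection} is an operation $D_XY$ on $\Gamma(E)$ which is tensorial in $X$, is a derivation along $\rho(X)$ in $Y$, and preserves the pairing. It is \emph{Levi-Civita} for $(\G,\sigma)$ if
\[
D\G=0,\qquad \IP{[X,Y],Z}=\IP{D_XY-D_YX,Z}+\IP{D_ZX,Y},\qquad D_\alpha X^\alpha=\divg_\sigma X .
\]
The coefficients $\Gamma_{\alpha\beta\gamma}=\IP{D_{e_\alpha}e_\beta,e_\gamma}$ are skew in $\beta,\gamma$, and these three conditions read
\begin{equation}\label{f:LC}
\Gamma_{\alpha b\hat d}=0,\qquad
\Gamma_{\alpha\beta\gamma}+\Gamma_{\beta\gamma\alpha}+\Gamma_{\gamma\alpha\beta}=c_{\alpha\beta\gamma},\qquad
\Gamma_{\alpha\beta}{}^{\alpha}=F_\beta .
\end{equation}
They force $\Gamma_{\hat abd}=c_{\hat abd}$ and $\Gamma_{a\hat b\hat d}=c_{a\hat b\hat d}$. A local solution is completed by
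\[
\Gamma_{abd}=\tfrac13c_{abd}+\tfrac1{n_+-1}(\eta_{ad}F_b-\eta_{ab}F_d)
\]
and its hatted analogue, so Levi-Civita connections exist by a partition of unity.

\begin{defn}
The \emph{Riemann tensor} of a Levi-Civita connection is
\[
\Rm(W,Z,X,Y)=\tfrac12W^\delta Y^\beta\big(X^\alpha[D_\alpha,D_\beta]Z_\delta+Z^\alpha[D_\alpha,D_\delta]X_\beta-(D_\alpha X_\beta)(D^\alpha Z_\delta)\big),
\]
where $D_\alpha D_\beta$ denotes the second covariant derivative. Put $\fRc_{\gamma\beta}=\Rm(e^\alpha,e_\gamma,e_\alpha,e_\beta)$. The \emph{Ricci tensor} $\Rc$, a self-adjoint endomorphism of $E$, and the \emph{scalar curvature} $\Sc$ are given by
\[
\Rc_{a\hat b}=2\fRc_{a\hat b},\qquad \Rc_{ab}=\Rc_{\hat a\hat b}=0,\qquad
\Sc=\fRc{}^{a}{}_a-\fRc{}^{\hat a}{}_{\hat a}.
\]
\end{defn}

To see that $\Rm$ is a tensor, note that the second Levi-Civita condition gives $X^\alpha Y^\beta[D_\alpha,D_\beta]f=\IP{D_{\DD f}X,Y}$. Hence the derivatives of $f$ cancel when $Z$ is replaced by $fZ$, and symmetrically for $X$.

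\begin{lemma}[cf.\ \cite{Sie,SV2,SSV}]\label{l:frame}
In an adapted frame,
\begin{align}
\Rc_{a\hat b}&=(\del^d+F^d)c_{\hat bad}+(\del^{\hat d}+F^{\hat d})c_{a\hat b\hat d}-\del_aF_{\hat b}-\del_{\hat b}F_a-2c_{\hat dad}\,c^{d}{}_{\hat b}{}^{\hat d},\label{f:Rc}\\
\fRc{}^{a}{}_a&=-(2\del^a+F^a)F_a+\tfrac16c_{abd}c^{abd}+\tfrac12c_{\hat abd}c^{\hat abd}.\label{f:R}
\end{align}
The formula for $\fRc{}^{\hat a}{}_{\hat a}$ is \eqref{f:R} with hatted and unhatted indices exchanged.
\end{lemma}

\begin{proof}
The expression
\[
\Omega_{\alpha\beta\gamma\delta}:=[D_\alpha,D_\beta](e_\gamma)_\delta
=\del_\alpha\Gamma_{\beta\gamma\delta}+\Gamma_{\beta\gamma}{}^{\mu}\Gamma_{\alpha\mu\delta}-\Gamma_{\alpha\beta}{}^{\mu}\Gamma_{\mu\gamma\delta}-(\alpha\leftrightarrow\beta)
\]
is skew in $\alpha,\beta$ and in $\gamma,\delta$. Therefore
\begin{align*}
2\fRc_{\gamma\beta}&=\Omega_{\alpha\beta\gamma}{}^{\alpha}+\Omega_{\alpha\gamma\beta}{}^{\alpha}+\Gamma_{\alpha\beta\mu}\Gamma^{\alpha}{}_{\gamma}{}^{\mu}\\
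&=(\del^\alpha+F^\alpha)(\Gamma_{\beta\gamma\alpha}+\Gamma_{\gamma\beta\alpha})-\del_\beta F_\gamma-\del_\gamma F_\beta
-2\Gamma_{\alpha\beta\mu}\Gamma^{\mu}{}_{\gamma}{}^{\alpha}+\Gamma_{\alpha\beta\mu}\Gamma^{\alpha}{}_{\gamma}{}^{\mu}.
\end{align*}
By \eqref{f:LC}, the component $(\gamma,\beta)=(a,\hat b)$ is \eqref{f:Rc}. The trace over $V_+$ gives \eqref{f:R}, because squaring the cyclic identity in \eqref{f:LC} yields $\tfrac16c_{abd}c^{abd}=\tfrac12\Gamma_{abd}\Gamma^{abd}-\Gamma_{abd}\Gamma^{dba}$.
\end{proof}

In particular $\Rc$ and $\Sc$ depend only on $(\G,\sigma)$, and they commute with pullback by Courant automorphisms.

\section{Variational formulas}\label{s:symbols}

In this section we write the flow as an equation for a section of a vector bundle, and compute the two principal symbols on which the proof rests. From now on $M$ is compact.

\subsection{The flow in a chart}

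Fix $(\G_0,\sigma_0)$, with eigenbundles $V_\pm^0$, and let $\WW=\Hom(V^0_+,V^0_-)\oplus\mathbb R$. Let $U\subset\WW$ be a bundle of small open balls about the zero section. A section $u=(S,f)$ of $U$ determines a pair $(\G,\sigma)$ by
\[
V_+=\operatorname{graph}S,\qquad V_-=V_+^\perp,\qquad \sigma^2=e^f\sigma_0^2,
\]
and every pair $C^0$-close to $(\G_0,\sigma_0)$ arises from exactly one $u$. We identify $u$ with $(\G,\sigma)$. At each $u$, the differential of this pointwise correspondence identifies variations $\dot u\in\Gamma(\WW)$ with pairs
\[
(\chi,\theta)=(\dot\G,\,2\dot\sigma/\sigma),
\]
where $\theta$ is a function and $\chi$ is self-adjoint with $\chi_{ab}=\chi_{\hat a\hat b}=0$. Using this identification, define sections of $\WW$ by
\[
Q(u)=(-2\Rc,\,-\Sc),\qquad K_uX=(\LL_X\G,\,\divg_\sigma X)\quad\text{for }X\in\Gamma(E).
\]
Then \eqref{f:GRF} is the equation $\del_tu=Q(u)$, and $K_uX=\del_s|_{s=0}\Phi_s^*u$ for the automorphisms $\Phi_s$ generated by $X$. By \eqref{f:exact},
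\begin{equation}\label{f:KD}
K_u\DD=0 .
\end{equation}

Fix an ordinary connection $\nabla$ on $E$. Following \cite[\S8.1]{SSV}, define $B(u)\in\Gamma(E)$ by
\begin{equation}\label{f:B}
\IP{B(u),Z}=\G^{\alpha\beta}\IP{\nabla_{\rho(e_\alpha)}Z,e_\beta}-\divg_\sigma(\G Z).
\end{equation}
This makes sense because the derivatives of $Z$ on the right cancel.

By the Gram--Schmidt process, adapted frames can be chosen locally as smooth functions of the value of $u$. Then $c$, $F$ and $B$ are affine in the first derivatives of $u$, with coefficients smooth on $U$. Hence $Q(u)$, by Lemma \ref{l:frame}, and $K_uB(u)$ are quasilinear operators of second order.

\subsection{Principal symbols}

The principal symbol $P[A]$ of a linear operator $A$ at $\xi\in T^*M$ is obtained by replacing $\del/\del x^i$ with $\xi_i$ in the terms of top order. We regard $\xi$ as the element of $E$ with components $\xi_\alpha=\xi(\rho(e_\alpha))$. It is null by \eqref{f:exact}, so
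\begin{equation}\label{f:null}
|\xi|^2:=\IP{\G\xi,\xi}=2\xi^a\xi_a=-2\xi^{\hat a}\xi_{\hat a}.
\end{equation}
This is positive for $\xi\ne0$, because $V_+$ is positive definite and $\rho(V_+)=TM$. We call a second-order operator \emph{of Laplace type} if its symbol is a positive definite quadratic form in $\xi$ times the identity.

\begin{prop}\label{p:symbols}
Given $u=(\G,\sigma)$, let $Q'$ and $B'$ be the linearizations of $Q$ and $B$ at $u$, and let $K=K_u$. The following operators have symbol $|\xi|^2\Id$, and so are of Laplace type:
\begin{enumerate}
\item $Q'+KB'$, acting on $\Gamma(\WW)$;
\item $X\mapsto B'KX+\DD\divg_\sigma(\G X)$, acting on $\Gamma(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may compute with the pairs $(\chi,\theta)$, since varying a pointwise identification contributes only terms of order zero. Put $p=\chi\xi$, so that $p_a=\chi_{a\hat d}\,\xi^{\hat d}$ and $p_{\hat b}=\xi^d\chi_{d\hat b}$. We have $(\LL_X\G)_{a\hat b}=2\IP{[X,e_a],e_{\hat b}}$, and for fixed $Z$ the variation of $\divg_\sigma Z$ is $\rho(Z)\theta$. So \eqref{f:leibniz} and \eqref{f:B} give
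\begin{equation}\label{f:KB}
P[K]X=\big(2(X_a\xi_{\hat b}-\xi_aX_{\hat b}),\ \IP{X,\xi}\big),\qquad
Y:=P[B'](\chi,\theta)=-p-\theta\,\G\xi .
\end{equation}

(1) Along a variation of $\G$, move the frame by $\dot e_\alpha=\Lambda e_\alpha$, where $\Lambda=\tfrac12\chi\G$. It stays adapted, since $\Lambda$ is skew and $[\Lambda,\G]=\chi$. The only nonzero components of $\Lambda_{\alpha\beta}=\IP{\Lambda e_\alpha,e_\beta}$ are $\Lambda_{a\hat b}=-\Lambda_{\hat ba}=\tfrac12\chi_{a\hat b}$. Write $\simeq$ for passage to the principal symbol. Axiom (2) and \eqref{f:leibniz} give
\[
\dot c_{\alpha\beta\gamma}\simeq\xi_\alpha\Lambda_{\beta\gamma}+\xi_\beta\Lambda_{\gamma\alpha}+\xi_\gamma\Lambda_{\alpha\beta},\qquad
\dot F_\alpha\simeq\Lambda_{\alpha\beta}\xi^\beta+\theta\xi_\alpha .
\]
Using \eqref{f:null}, we find
\begin{align*}
\del^d\dot c_{\hat bad}&\simeq-\tfrac14|\xi|^2\chi_{a\hat b}+\tfrac12\xi_ap_{\hat b},
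&\dot F_a&\simeq\tfrac12p_a+\theta\xi_a,\\
\del^{\hat d}\dot c_{a\hat b\hat d}&\simeq-\tfrac14|\xi|^2\chi_{a\hat b}-\tfrac12p_a\xi_{\hat b},
&\dot F_{\hat b}&\simeq-\tfrac12p_{\hat b}+\theta\xi_{\hat b}.
\end{align*}
In the variation of \eqref{f:Rc} and \eqref{f:R}, the only terms of second order are the derivatives of $\dot c$ and $\dot F$. Hence
\begin{align*}
\dot{\Rc}_{a\hat b}&\simeq-\tfrac12|\xi|^2\chi_{a\hat b}+\xi_ap_{\hat b}-p_a\xi_{\hat b}-2\theta\xi_a\xi_{\hat b}
=-\tfrac12|\xi|^2\chi_{a\hat b}+Y_a\xi_{\hat b}-\xi_aY_{\hat b},\\
\dot{\Sc}&\simeq-\IP{p,\xi}-2|\xi|^2\theta=-|\xi|^2\theta+\IP{Y,\xi}.
\end{align*}
By \eqref{f:KB} this says that $P[Q'](\chi,\theta)=|\xi|^2(\chi,\theta)-P[K]Y$, which proves (1).

(2) For $(\chi,\theta)=P[K]X$ we have
\[
p_a=-|\xi|^2X_a-2X_{\hat d}\xi^{\hat d}\,\xi_a,\qquad
p_{\hat b}=-|\xi|^2X_{\hat b}+2X_d\xi^d\,\xi_{\hat b},\qquad
\theta=X_d\xi^d+X_{\hat d}\xi^{\hat d}.
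\]
Thus $Y=|\xi|^2X-\IP{\G X,\xi}\xi$. The symbol of $\DD\divg_\sigma(\G X)$ cancels the last term.
\end{proof}

\section{Short-time existence and uniqueness}

In this section we prove Theorem \ref{t:main}, after stating the facts from analysis that we need.

\subsection{Parabolic equations}

Fix positive definite metrics and compatible connections $\nabla$ on $TM$ and on the bundle under consideration, and let $\nm\cdot_m$ be the $C^m(M)$ norm. We use the Landau--Kolmogorov interpolation inequality (see \cite[Part II, \S2.2]{HamIFT}) in the form
\begin{equation}\label{f:interp}
\nm h_4^2\le C\nm h_0\nm h_8 ,
\end{equation}
and the standard existence theorem for strictly parabolic systems.

\begin{thm}[see {\cite[Chapter 15, \S7]{Tay}}]\label{t:parabolic}
Consider, for sections of a vector bundle over a compact manifold $M$, the problem
\[
\del_tw=g^{ij}(x,t,w)\nabla_i\nabla_jw+f(x,t,w,\nabla w),\qquad w(0)=0 .
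\]
Suppose that $g^{ij}$ and $f$ are smooth for small $t\ge0$ and small $w$, and that $(g^{ij})$ is a positive definite matrix of scalars. Then there is a smooth solution on $M\times[0,T]$ for some $T>0$.
\end{thm}

\begin{lemma}\label{l:estimate}
Given a smooth family $A_t$, $t\in[0,T]$, of operators of Laplace type, there is a constant $C$ such that every smooth solution of $\del_tk=Ak+N$ with $k(0)=0$ satisfies
\[
\nm{k(t)}_2^2\le C\int_0^t\nm{N(s)}_2^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Delta=g^{ij}\nabla_i\nabla_j$ be the leading part of $A$, and let $J=(k,\nabla k,\nabla^2k)$. Differentiating the equation twice gives $|(\del_t-\Delta)J|\le C(|\nabla J|+|J|+\nm N_2)$. Hence, for some $\delta>0$,
\[
(\del_t-\Delta)|J|^2\le-\delta|\nabla J|^2+C|J|\big(|\nabla J|+|J|+\nm N_2\big)\le C\big(|J|^2+\nm N_2^2\big).
\]
The claim follows from the maximum principle.
\end{proof}

\subsection{Existence}

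\begin{prop}\label{p:exist}
Given $(\G_0,\sigma_0)$ as in Theorem \ref{t:main}, there is a solution of \eqref{f:GRF} with this initial value on some interval $[0,T]$, $T>0$.
\end{prop}

\begin{proof}
In the chart centered at $(\G_0,\sigma_0)$, consider the quasilinear problem
\[
\del_tu=Q(u)+K_uB(u),\qquad u(0)=0 .
\]
At every $u$, the linearization of the right side is $Q'+KB'$ up to terms of order at most one. By Proposition \ref{p:symbols}(1) the problem has the form required in Theorem \ref{t:parabolic}, so it has a solution $u_t=(\G_t,\sigma_t)$. Let $\Phi_t$ be given by Lemma \ref{l:flow} for $X_t=-B(u_t)$. Then
\begin{align*}
\del_t(\Phi_t^*\G_t)&=\Phi_t^*(\del_t\G_t+\LL_{X_t}\G_t)=-2\Phi_t^*\Rc_{\G_t,\sigma_t},\\
\del_t(\Phi_t^*\sigma_t)&=\Phi_t^*(\del_t\sigma_t+\LL_{X_t}\sigma_t)=-\tfrac12\Phi_t^*(\Sc_{\G_t,\sigma_t}\sigma_t).
\end{align*}
Since curvature commutes with pullback, $(\Phi_t^*\G_t,\Phi_t^*\sigma_t)$ solves \eqref{f:GRF}.
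\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:unique}
Two solutions of \eqref{f:GRF} on $[0,\epsilon)$ with the same initial value coincide.
\end{prop}

\begin{proof}
It suffices to show that they agree for a short time, since we may restart at the last time up to which they agree. In the chart centered at the initial value, write them as $u$ and $u+h$, for $t$ in a small interval $[0,T]$. The operators $Q'$, $B'$, $K$ and the pair $(\G,\sigma)$ are taken at $u_t$. Constants may depend on both solutions, but not on $t$.

\emph{The linearized equation.} We have
\begin{equation}\label{f:h}
(\del_t-Q')h=N,\qquad N:=Q(u+h)-Q(u)-Q'h .
\end{equation}
By Taylor's formula, $N$ is a quadratic form in $(h,\nabla h,\nabla^2h)$ whose coefficients are smooth on $M\times[0,T]$. As $\nm h_8$ is bounded on $[0,T]$, inequality \eqref{f:interp} gives
\begin{equation}\label{f:N}
\nm N_2\le C\nm h_4^2\le C\nm h_0 .
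\end{equation}
If $X\in\Gamma(E)$ is independent of $t$ and generates the automorphisms $\Phi_s$, then $\Phi_s^*u_t$ solves \eqref{f:GRF} for each $s$. Differentiating at $s=0$ gives $(\del_t-Q')(KX)=0$. By the product rule, every time-dependent section $X$ therefore satisfies
\begin{equation}\label{f:gauge}
(\del_t-Q')(KX)=K\del_tX .
\end{equation}

\emph{The choice of gauge.} By Proposition \ref{p:symbols}(2) and Theorem \ref{t:parabolic}, after decreasing $T$ we can solve the linear heat equation
\[
\del_tX=B'KX+\DD\divg_\sigma(\G X)-B'h,\qquad X(0)=0 .
\]
With $k=h-KX$ and $f=\divg_\sigma(\G X)$, it reads
\begin{equation}\label{f:X}
\del_tX=-B'k+\DD f .
\end{equation}
Subtract \eqref{f:gauge} from \eqref{f:h}, and use \eqref{f:X} and \eqref{f:KD}. This gives
\begin{equation}\label{f:k}
\del_tk=(Q'+KB')k+N,\qquad k(0)=0 .
\end{equation}
Next integrate \eqref{f:X} in time. Since $\DD$ does not depend on $t$, the last term integrates to $\DD\int_0^tf\,ds$, which $K$ again annihilates. So $h=k+KX$ is recovered from $k$ by
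\begin{equation}\label{f:recover}
h(t)=k(t)-K_{u_t}\int_0^t(B'k)(s)\,ds .
\end{equation}

\emph{The estimate.} The operators $K$ and $B'$ in \eqref{f:recover} have order one, and Lemma \ref{l:estimate} applies to \eqref{f:k} by Proposition \ref{p:symbols}(1). Combining these facts with \eqref{f:N}, we obtain
\[
\nm{h(t)}_0^2\le C\sup_{s\le t}\nm{k(s)}_2^2\le C\int_0^t\nm{N(s)}_2^2\,ds\le C\int_0^t\nm{h(s)}_0^2\,ds .
\]
Gronwall's lemma gives $h=0$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:exist} gives existence, and Proposition \ref{p:unique} gives uniqueness.
\end{proof}

\section{Further remarks}

\begin{rmk}[More general metrics]
The positivity of $V_+$ and the bijectivity of $\rho|_{V_+}$ were used only to see that $\IP{\G\xi,\xi}>0$ for all nonzero $\xi\in T^*M$. This condition is open and invariant under Courant automorphisms. So the same proof gives Theorem \ref{t:main} in the larger class of self-adjoint involutions with $n_\pm\ne1$ which satisfy it. When $\rho$ is surjective the condition holds whenever $\IP{\G\cdot,\cdot}$ is positive definite, even if the rank of $V_+$ exceeds $\dim M$. This is the notion of generalized metric used in \cite{SV2}.
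\end{rmk}

\begin{rmk}[Classical Ricci flow]
The proof of Proposition \ref{p:unique} uses only the invariance of the equation, the identity \eqref{f:KD}, and the two operators of Laplace type. It applies to classical Ricci flow on a compact manifold, with $KX=L_Xg$, with $B'h=(\divg h-\tfrac12d\operatorname{tr}h)^\sharp$, and with the term $\DD f$ omitted.
\end{rmk}

\end{document}
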